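\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem*{theorem*}{Theorem}
  \newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}[equation]{Definition}
  \newtheorem{lemma}[equation]{Lemma}
  \newtheorem{corollary}[equation]{Corollary}
  \newtheorem{notation}[equation]{Notation}
  \newtheorem{warning}[equation]{Warning}
\theoremstyle{remark}
  \newtheorem{remark}[equation]{Remark}
  \newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\tp}{^{\mathsf T}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\hess}{Hess}
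\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Linear Systems on Connected Groups: The Kneser and Pollard Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B30, 22C05, 05B35.}

\begin{abstract}
 We extend the sumset inequalities of Kneser and Pollard from a single linear equation to an arbitrary system of integer linear forms on a compact connected abelian group. If each form is required to avoid a measurable set, we bound the measure of the solution set from below by a determinant, which depends on the sets only through their measures. The bound is attained for independent forms, for equal forms, and for the differences of any number of variables.

 As consequences, we obtain the sharp additive basis conjecture of Alon, Linial, and Meshulam and the matrix choosability conjecture of DeVos with $\FF_p$ replaced by any compact connected abelian group, the latter with the optimal count of solutions. The conjectures over $\FF_p$ itself are not proved here. We also determine exactly when a graph has flows with values in arbitrary closed sets of given measures, and we extend Kemperman's non-abelian inequality from a triangle to an arbitrary graph.
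\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a compact connected abelian group with Haar probability measure $\mu$. Kneser's inequality \cite{kneser} states that $\mu(A+B)\ge\min(1,\mu(A)+\mu(B))$ for non-empty compact sets $A,B\subseteq G$. It is the continuous counterpart of the Cauchy--Davenport theorem, and it can be read as a statement about the three linear forms $x$, $y$, and $x+y$: they can simultaneously avoid any three sets whose measures are each less than $1$ and add up to less than $2$. This paper is about the corresponding question for an arbitrary system of linear forms. How small must the forbidden sets be in order that a solution exists, and how many solutions are there?

Earlier work on this question falls into three groups.
\begin{description}
 \item[One Equation.] Here the answer is known. Kemperman \cite{kemperman} extended Kneser's inequality to non-abelian groups. The number of solutions is governed by Pollard's theorem \cite{pollard}, whose versions for connected groups can be found in \cite{tao,ci}.
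 \item[Systems over Prime Fields.] Alon, Linial, and Meshulam \cite{alm}, following \cite{jlpt}, asked whether the subset sums of any $p$ bases of $\FF_p^n$ exhaust $\FF_p^n$. Keevash and Zhou recently showed that $2(p-1)$ bases suffice (see \cite[\S6]{wy}), which leaves a factor of about $2$. DeVos \cite{devos} conjectured that if $M\in\GL_n(\FF_p)$ and the sets $X_i,Y_j\subseteq\FF_p$ have sizes $k+2$ and $p-k$, then $M$ maps some point of $\prod X_i$ into $\prod Y_j$. See \cite{np,npt} for partial results.
 \item[Systems on the Circle, with Forbidden Arcs.] Alon, Buci\'c, and Davies \cite[Lemma 7]{abd} proved that the forms in a union of $k$ bases can simultaneously avoid prescribed open arcs of length $1/k$ in $\RR/\ZZ$. Jafari \cite{jafari} restated this in terms of the rank function of the system and applied it to orientations and flows of graphs. These are existence results, and they are the closest precedents for the present work.
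\end{description}

We treat all systems, all measurable sets, and all compact connected abelian groups, and we count solutions. Let $(\ell_e)_{e\in E}$ be a finite family of non-zero vectors in $\ZZ^d$, regarded as homomorphisms $G^d\to G$. For $F\subseteq E$, let $r(F)$ be the dimension of the span of $(\ell_e)_{e\in F}$. Our main result is the following.

\begin{theorem*}[Theorem \ref{thm:main} and Corollary \ref{cor:rank}]
 Let $B_e\subseteq G$ be Borel sets, and let $Z$ be the measure of $\{x\in G^d\mid \ell_e(x)\notin B_e\text{ for all }e\in E\}$.
 \begin{enumerate}
  \item Choose any inner product on $\RR^d$, and let $P_e$ be the orthogonal projection onto $\RR\ell_e$. If $I-\sum_e\mu(B_e)P_e$ is positive semidefinite, then
  \[
   Z\ge\det\Bigl(I-\sum_{e\in E}\mu(B_e)P_e\Bigr).
  \]
  \item If $0<\theta<1$ and $\sum_{e\in F}\mu(B_e)\le\theta\, r(F)$ for all $F\subseteq E$, then $Z\ge(1-\theta)^{r(E)}$.
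 \end{enumerate}
\end{theorem*}

\noindent This theorem relates to the three groups of results as follows.
\begin{itemize}
 \item For the forms $x$, $y$, and $x+y$, it gives Kneser's inequality and the continuous form of Pollard's bound. See Example \ref{eg:pollard}.
 \item It gives both conjectures, with their optimal constants, for connected groups. The vectors of any $k$ bases of $\QQ^n$ lying in $\ZZ^n$, with coefficients taken from arbitrary closed sets of measure $1/k$, represent every element of $G^n$ (Corollary \ref{cor:bases}). If $M$ is a non-singular integer matrix, $\mu(X_i)\ge\alpha$, $\mu(Y_j)\ge\beta$, and $\alpha+\beta\ge1$, then the set of $x\in\prod X_i$ with $Mx\in\prod Y_j$ has measure at least $(\alpha+\beta-1)^n$ (Corollary \ref{cor:choosability}).
 \item Taking $G=\RR/\ZZ$ and the $B_e$ to be arcs in Corollary \ref{cor:boundary} recovers the lemma of Alon, Buci\'c, and Davies.
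\end{itemize}

\begin{warning}\label{warn:finite}
 We fall short of the conjectures of \cite{alm} and \cite{devos} as their authors posed them. What we settle is the problem obtained by replacing $\FF_p$ with a connected group. Our argument differentiates along the group, and it uses the real linear dependencies among the forms, which need not reflect their dependencies modulo $p$. The only statement we prove about finite groups is Corollary \ref{cor:cyclic}, for totally unimodular systems.
\end{warning}

\subsection*{Organization of This Paper}

Section \ref{sec:definitions} introduces \emph{systems} and their \emph{load matrices}, and computes three basic examples. In Section \ref{sec:inequality} we prove the determinantal inequality (Theorem \ref{thm:main}), convert it into a statement about ranks, and show that the three examples are cases of equality.

Section \ref{sec:sumsets} passes to the dual system and treats \emph{sumsets}. It contains the results on additive bases and choosability, together with a necessary and sufficient condition for the existence of flows (Theorem \ref{thm:flows}).

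In Section \ref{sec:nonabelian} we drop the hypothesis that $G$ is abelian. For systems coming from graphs, the same rank condition guarantees a solution (Theorem \ref{thm:nonabelian}). The appendix constructs the inner products used throughout.

\begin{remark}[On the method]
 The main step is to build a map from a torus to itself which remains surjective when restricted to the locus where a certain Hessian is positive semidefinite. This is the contact set argument of the Alexandrov--Bakelman--Pucci estimate (see \cite[\S9.1]{gt}). Assembling such a map from functions of one variable, one for each linear form, follows Barthe's proof of the Brascamp--Lieb inequalities \cite{barthe}. The choice of inner product is a version of the radial isotropic position of Barthe and Forster \cite{barthe,forster}.
\end{remark}

\subsection*{Logical Dependence of Sections}

An arrow indicates that one section is used in another.
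\[\xymatrix@R-1pc{
 {\ref{sec:definitions}}\ar[r]\ar[d] & {\ref{sec:inequality}}\ar[r]\ar[d] & {\ref{sec:sumsets}}\\
 {\text{\ref{sec:position}}}\ar[ur]\ar[r] & {\ref{sec:nonabelian}}
}\]

\section{Definitions}\label{sec:definitions}

Compact groups are Hausdorff, and $\mu$ denotes the Haar probability measure on whichever group is under discussion. We write $\TT=\RR/\ZZ$. Until Section \ref{sec:nonabelian}, $G$ is a non-trivial compact connected abelian group. We use the standard facts that such a group is divisible, that its character group is torsion-free, and that every non-trivial character $G\to\TT$ is surjective. For symmetric matrices, $S\le S'$ (resp.~$S<S'$) means that $S'-S$ is positive semidefinite (resp.~positive definite).

\subsection{Systems and Their Load Matrices}

\begin{definition}\label{def:system}
 A \emph{system} in $d$ variables is a finite family $(\ell_e)_{e\in E}$ of non-zero column vectors in $\ZZ^d$. Repetitions are allowed. We also write $\ell_e$ for the homomorphism $G^d\to G$ given by $x\mapsto\sum_i(\ell_e)_ix_i$. The \emph{rank} $r(F)$ of $F\subseteq E$ is the dimension of the real span of $(\ell_e)_{e\in F}$.
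\end{definition}

\begin{remark}\label{rmk:haar}
 Since $G$ is divisible and $\ell_e\ne0$, the homomorphism $\ell_e\colon G^d\to G$ is surjective. It therefore pushes Haar measure forward to Haar measure.
\end{remark}

\begin{notation}
 For $t\in\RR^E$ and $F\subseteq E$, we put $t(F)=\sum_{e\in F}t_e$. For Borel functions $g_e\colon G\to[0,1]$, we put
 \[
  Z(g)=\int_{G^d}\prod_{e\in E}\bigl(1-g_e(\ell_e(x))\bigr)\,d\mu(x).
 \]
 When $g_e$ is the indicator function of a set $B_e$, we write $Z(B)$. This is the measure of the set of points $x$ with $\ell_e(x)\notin B_e$ for all $e$, which we call \emph{solutions}.
\end{notation}

\begin{definition}\label{def:load}
 Let $A\in\GL_d(\RR)$, and put $w_e=|A\ell_e|^{-2}$ and $u_e=A\ell_e/|A\ell_e|$. The \emph{load matrix} of $t\in\RR^E$ is
 \[
  M_A(t)=\sum_{e\in E}t_e\,u_eu_e\tp=A\Bigl(\sum_{e\in E}t_ew_e\,\ell_e\ell_e\tp\Bigr)A\tp.
 \]
\end{definition}

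\begin{remark}\label{rmk:load}
 The trace of $M_A(t)$ is $t(E)$. The matrix $M_A(t)$ is conjugate to the operator $\sum t_eP_e$ of the introduction, formed with respect to the inner product $(Av)\tp(Av')$.
\end{remark}

\subsection{Examples}

We take $G=\TT$. Pulling the sets back along a non-trivial character produces examples with the same measures on any $G$.

\begin{example}[Independent forms]\label{eg:independent}
 If the $\ell_e$ are the standard basis vectors, then $Z(B)=\prod_e(1-\mu(B_e))$.
\end{example}

\begin{example}[Equal forms]\label{eg:parallel}
 If $d=1$, every $\ell_e$ equals $1$, and the $B_e$ are disjoint, then $Z(B)=1-\sum_e\mu(B_e)$.
\end{example}

\begin{example}[Hard rods; cf.~\cite{tonks}]\label{eg:rods}
 Let $n\ge2$, and consider the forms $x_j-x_i$ for $1\le i<j\le n$. Let $\lambda_1,\dots,\lambda_n>0$ have sum $\lambda<1$, and let $B_{ij}$ be the open arc of length $\lambda_i+\lambda_j$ centered at $0$. A solution is a placement of disjoint open arcs of lengths $\lambda_i$ with centers $x_i$. Fix $x_1$. For each of the $(n-1)!$ cyclic orders, the gaps between consecutive arcs range over a simplex of volume $(1-\lambda)^{n-1}/(n-1)!$. Hence $Z(B)=(1-\lambda)^{n-1}$.
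\end{example}

\section{The Determinantal Inequality}\label{sec:inequality}

In this section we bound $Z(g)$ from below. We state the inequality and its two main corollaries first, and give the proof afterwards.

\subsection{The Inequality and the Rank Condition}

\begin{theorem}\label{thm:main}
 Let $(\ell_e)_{e\in E}$ be a system in $d$ variables, let $g_e\colon G\to[0,1]$ be Borel functions, and put $t_e=\int g_e\,d\mu$. If $A\in\GL_d(\RR)$ satisfies $M_A(t)\le I$, then
 \[
  Z(g)\ge\det\bigl(I-M_A(t)\bigr).
 \]
\end{theorem}

\begin{corollary}\label{cor:rank}
 With the same notation, suppose that $0<\theta<1$ and that $t(F)\le\theta\,r(F)$ for all $F\subseteq E$. Then
 \[
  Z(g)\ge(1-\theta)^{t(E)/\theta}\ge(1-\theta)^{r(E)}.
 \]
 In particular, $Z(g)>0$ whenever $t(F)<r(F)$ for all non-empty $F$.
\end{corollary}
\begin{proof}
 Fix $\theta'\in(\theta,1)$. Proposition \ref{prop:position}, applied to $t/\theta'$, gives $A$ with $M_A(t)<\theta'I$. Each eigenvalue $\lambda$ of $M_A(t)$ lies in $[0,\theta']$, so $1-\lambda\ge(1-\theta')^{\lambda/\theta'}$ by concavity of the logarithm. The eigenvalues add up to $t(E)$, so Theorem \ref{thm:main} gives $Z(g)\ge(1-\theta')^{t(E)/\theta'}$. Now let $\theta'$ tend to $\theta$.
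\end{proof}

At $\theta=1$ the solution set may have measure zero. It is nevertheless non-empty if the forbidden sets are open. We state the necessary lemma so that it also applies in Section \ref{sec:nonabelian}.

\begin{lemma}[``Open covers shrink strictly'']\label{lem:shrink}
 Let $H$ be a compact connected group, let $X$ be a compact space, and let $f_e\colon X\to H$, $e\in E$, be continuous. Let $B_e\subsetneq H$ be open sets such that $\sum_{e\in F}\mu(B_e)\le r(F)$ for all $F$. If the sets $f_e^{-1}(B_e)$ cover $X$, then there are compact sets $C_e\subseteq B_e$ such that the $f_e^{-1}(C_e)$ cover $X$ and $\sum_{e\in F}\mu(C_e)<r(F)$ for all non-empty $F$.
\end{lemma}
\begin{proof}
 For each $x\in X$, choose $e$ and a compact neighborhood of $f_e(x)$ contained in $B_e$. The pre-images of finitely many of these neighborhoods cover $X$. Let $C_e$ be the union of those belonging to $e$. If $B_e$ is non-empty, it is not closed, because $H$ is connected. Thus $B_e\setminus C_e$ is a non-empty open set, and $\mu(C_e)<\mu(B_e)$. This gives the strict inequality for $F$ unless $B_e$ is empty for all $e\in F$, in which case the sum is $0$ and $r(F)\ge1$.
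\end{proof}

\begin{corollary}\label{cor:boundary}
 Let $B_e\subsetneq G$ be open sets with $\sum_{e\in F}\mu(B_e)\le r(F)$ for all $F\subseteq E$. Then a solution exists.
\end{corollary}
\begin{proof}
 Otherwise Lemma \ref{lem:shrink} produces sets $C_e$ with $Z(C)=0$ which satisfy the strict inequalities. This contradicts Corollary \ref{cor:rank}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The proof consists of one lemma from linear algebra and three steps of increasing generality. If $I-M_A(t)$ is singular there is nothing to prove, so for the rest of this subsection we fix $A$ and assume that $M_A(t)<I$. Note that this is an open condition on $t$.

\begin{lemma}[``The determinant is at most the product'']\label{lem:hadamard}
 If $s\in[0,1]^E$ and $M_A(s)\le I$, then $\det(I-M_A(s))\le\prod_e(1-s_e)$.
\end{lemma}
\begin{proof}
 Let $U$ be the matrix with columns $\sqrt{s_e}\,u_e$, so that $M_A(s)=UU\tp$. The matrices $UU\tp$ and $U\tp U$ have the same non-zero eigenvalues with the same multiplicities. So $I-U\tp U$ is positive semidefinite and has the same determinant as $I-M_A(s)$. Its diagonal entries are the numbers $1-s_e$, and Hadamard's inequality applies.
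\end{proof}

\begin{proposition}[``The circle'']\label{prop:circle}
 Theorem \ref{thm:main} holds when $G=\TT$ and the $g_e$ are continuous.
\end{proposition}
\begin{proof}
 Regard $g_e$ as a $1$-periodic function on $\RR$. Since $t_e-g_e$ has mean zero, there is a $1$-periodic $C^2$ function $h_e$ with $h_e''=t_e-g_e$. Put
 \[
  S=A^{-1}\bigl(I-M_A(t)\bigr)(A^{-1})\tp,
 \]
 which is positive definite, and define $\Phi\colon\RR^d\to\RR$ by
 \[
  \Phi(x)=\tfrac12x\tp Sx+\sum_{e\in E}w_e\,h_e(\ell_e\tp x).
 \]
 Let $s(x)\in[0,1]^E$ be the vector with entries $g_e(\ell_e\tp x)$. By Definition \ref{def:load},
 \begin{equation}\label{eq:hessian}
  A\,\hess\Phi(x)\,A\tp=I-M_A(t)+M_A\bigl(t-s(x)\bigr)=I-M_A(s(x)).
 \end{equation}
 The vectors $\ell_e$ are integral, so $\nabla\Phi(x+z)=\nabla\Phi(x)+Sz$ for all $z\in\ZZ^d$. Therefore $S^{-1}\nabla\Phi$ descends to a $C^1$ map $\Psi\colon\TT^d\to\TT^d$. By \eqref{eq:hessian}, its Jacobian determinant is
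 \[
  \det D\Psi(x)=\frac{\det\bigl(I-M_A(s(x))\bigr)}{\det\bigl(I-M_A(t)\bigr)}.
 \]

 Let $C\subseteq\TT^d$ be the closed set on which $M_A(s(x))\le I$. We claim that $\Psi(C)=\TT^d$. Given $y\in\RR^d$, the function $\Phi(x)-x\tp Sy$ tends to infinity with $|x|$, because $S$ is positive definite and the $h_e$ are bounded. It therefore attains its minimum at some point $x$. There we have $\nabla\Phi(x)=Sy$ and $\hess\Phi(x)\ge0$. By \eqref{eq:hessian}, the class of $x$ lies in $C$, and $\Psi$ maps it to the class of $y$. This proves the claim.

 The Jacobian is non-negative on $C$. The area formula and Lemma \ref{lem:hadamard} now give
 \[
  1=\mu(\Psi(C))\le\int_C\det D\Psi\,d\mu
  \le\frac{\int_C\prod_e(1-s_e(x))\,d\mu(x)}{\det\bigl(I-M_A(t)\bigr)}
  \le\frac{Z(g)}{\det\bigl(I-M_A(t)\bigr)}.\qedhere
 \]
\end{proof}

\begin{proposition}[``Tori'']\label{prop:torus}
 Theorem \ref{thm:main} holds when $G=\TT^N$ and the $g_e$ are continuous.
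\end{proposition}
\begin{proof}
 For a positive integer $q$, let $\iota_q\colon\TT\to G$ be the homomorphism $y\mapsto(y,qy,\dots,q^{N-1}y)$. For every continuous function $g$ on $G$, we have
 \begin{equation}\label{eq:equidistribution}
  \int_\TT g(a+\iota_q(y))\,dy\longrightarrow\int_Gg\,d\mu\qquad\text{as }q\to\infty,\text{ uniformly in }a\in G.
 \end{equation}
 Indeed, it suffices to check this when $g$ is the character indexed by a non-zero $k\in\ZZ^N$. In that case $\sum_ik_iq^{i-1}\ne0$ for large $q$, and then both sides vanish.

 For $x\in G^d$, define $g_e^{x,q}\colon\TT\to[0,1]$ by $g_e^{x,q}(y)=g_e(\ell_e(x)+\iota_q(y))$, and let $t_e^{x,q}$ be its mean. Since $\iota_q$ is a homomorphism, translation invariance of Haar measure and Fubini's theorem give
 \[
  Z(g)=\int_{G^d}Z(g^{x,q})\,d\mu(x),
 \]
 where the integrand is computed on the circle. By \eqref{eq:equidistribution}, $t^{x,q}\to t$ uniformly in $x$. So for large $q$ we have $M_A(t^{x,q})<I$ for every $x$, and Proposition \ref{prop:circle} gives $Z(g^{x,q})\ge\det(I-M_A(t^{x,q}))$. The result follows on integrating over $x$ and letting $q\to\infty$.
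\end{pro+of}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Real trigonometric polynomials are dense among the real functions in $L^1(G)$. Truncating their values to $[0,1]$ does not increase their distance from $g_e$. So for any $\eta>0$ there are continuous functions $g_e'\colon G\to[0,1]$, depending on only finitely many characters, with $\|g_e-g_e'\|_1<\eta$. These characters generate a finitely generated torsion-free group, which is free. Hence the $g_e'$ factor through a surjective homomorphism $G\to\TT^N$, and this preserves both their means $t_e'$ and the value $Z(g')$.

 For small $\eta$ we have $M_A(t')<I$, so $Z(g')\ge\det(I-M_A(t'))$ by Proposition \ref{prop:torus}. All factors in the integrand of $Z$ lie in $[0,1]$, so Remark \ref{rmk:haar} gives
 \[
  |Z(g)-Z(g')|\le\sum_e\|g_e-g_e'\|_1\le|E|\eta.
 \]
 Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Examples}

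Equality holds in Theorem \ref{thm:main}, with $A=I$, in Examples \ref{eg:independent} and \ref{eg:parallel}. So the determinant interpolates between independence and the union bound.

\begin{example}[Hard rods are extremal]\label{eg:rods-extremal}
 Take the system and the numbers $\lambda_i$ of Example \ref{eg:rods}, but let $B_{ij}\subseteq G$ be arbitrary Borel sets of measure $\lambda_i+\lambda_j$. The edges of a connected graph on a vertex set $U$ have rank $|U|-1$, and their total measure is at most $(|U|-1)\sum_{i\in U}\lambda_i$. Summing over components shows that Corollary \ref{cor:rank} applies with $\theta=\lambda$. Hence
 \[
  Z(B)\ge(1-\lambda)^{n-1},
 \]
 and Example \ref{eg:rods} shows that this is the exact minimum. In particular, suppose $D\subseteq G$ has measure $\delta\ge1-2/n$. Then $n$ independent random points satisfy $x_j-x_i\in D$ for all $i<j$ with probability at least $(1-n(1-\delta)/2)^{n-1}$, and this is best possible.
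\end{example}

\begin{example}[Pollard's bound]\label{eg:pollard}
 Let $A_1,A_2,A_3\subseteq G$ have measures $a_1,a_2,a_3$ with $a_1+a_2+a_3>1$, and suppose that the numbers $1-a_i$ satisfy the triangle inequalities. Apply Corollary \ref{cor:rank} to the complements, with $\theta=(3-a_1-a_2-a_3)/2$ (the case $\theta=0$ being trivial). We get
 \[
  \mu\{(x,y)\mid x\in A_1,\ y\in A_2,\ x+y\in A_3\}\ge\tfrac14(a_1+a_2+a_3-1)^2.
 \]
 This is the known continuous form of Pollard's bound (cf.~\cite{tao,ci}). The last assertion of Corollary \ref{cor:rank}, for the same three forms, is Kneser's inequality as stated in the introduction.
\end{example}

For totally unimodular systems, solutions on the circle can be rounded. Rounding is also the way \cite{jafari} passes from the circle to cyclic groups. Doing it equivariantly preserves the count.

\begin{corollary}\label{cor:cyclic}
 Suppose the matrix with rows $\ell_e\tp$ is totally unimodular. Let $B_e\subseteq\ZZ/q$, put $b_e=|B_e\cup(B_e-1)|$, and suppose that $b(F)\le\kappa\,r(F)$ for all $F$, where $0<\kappa<q$. Then at least $(q-\kappa)^d$ points $z\in(\ZZ/q)^d$ satisfy $\ell_e(z)\notin B_e$ for all $e$.
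\end{corollary}
\begin{proof}
 For $x\in\RR^d$, consider the polytope of all $z$ such that $\lfloor x_i\rfloor\le z_i\le\lceil x_i\rceil$ and $\lfloor\ell_e\tp x\rfloor\le\ell_e\tp z\le\lceil\ell_e\tp x\rceil$ for all $i$ and $e$. It contains $x$, and its vertices are integral by total unimodularity. Let $\rho(x)$ be its lexicographically least vertex. The map $\rho$ is Borel and commutes with integer translations, so each of its fibers is a fundamental domain for $\ZZ^d$ and has volume $1$.

 The set $B_e+(-1,1)\subseteq\RR/q\ZZ$ has Haar measure $b_e/q$. By Corollary \ref{cor:rank}, the points $x\in(\RR/q\ZZ)^d$ for which each $\ell_e(x)$ avoids the corresponding set have volume at least $q^d(1-\kappa/q)^d$. For any such $x$, we have $\ell_e(\rho(x))\notin B_e$ for all $e$.
\end{proof}

\section{Sumsets, Additive Bases, and Flows}\label{sec:sumsets}

We now consider equations rather than forms. For $v\in\ZZ^n$ and $a\in G$, let $av\in G^n$ be the point with coordinates $v_ia$. For $A\subseteq G$, let $Av=\{av\mid a\in A\}$.

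\subsection{Kneser's Theorem for Several Equations}

\begin{theorem}\label{thm:sumset}
 Let $(v_e)_{e\in E}$ be a finite family in $\ZZ^n$, and let $A_e\subseteq G$ be non-empty closed sets. Suppose that for every subspace $W\subseteq\QQ^n$,
 \[
  \sum_{v_e\notin W}\mu(A_e)\ge n-\dim W.
 \]
 Then $\sum_{e\in E}A_ev_e=G^n$.
\end{theorem}
\begin{proof}
 Taking $W$ to be the span of the $v_e$ shows that they span $\QQ^n$. They therefore generate a subgroup of finite index in $\ZZ^n$. Since $G$ is divisible, any $y\in G^n$ can be written as $\sum c_ev_e$ with $c_e\in G$.

 Choose a basis of the lattice of relations $\{k\in\ZZ^E\mid\sum k_ev_e=0\}$, and let $\ell_e\in\ZZ^d$ list the $e$-th coordinates of its members. Then
 \[
  \sum_e\bigl(c_e+\ell_e(x)\bigr)v_e=y\qquad\text{for all }x\in G^d.
 \]
 It suffices to find $x$ such that each $\ell_e(x)$ avoids the proper open set $B_e=G\setminus(A_e-c_e)$.

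 Let $F\subseteq E$, and let $W$ be the span of $(v_e)_{e\notin F}$. The space of rational relations has dimension $|E|-n$, and those vanishing on $F$ form a subspace of dimension $|E\setminus F|-\dim W$. So the vectors $(\ell_e)_{e\in F}$ have rank $r(F)=|F|-n+\dim W$. Every $e$ with $v_e\notin W$ lies in $F$, so
 \[
  \sum_{e\in F}\mu(B_e)=|F|-\sum_{e\in F}\mu(A_e)\le|F|-n+\dim W=r(F).
 \]
 In particular, if $\ell_e=0$ then $B_e$ is an open set of measure zero, so it is empty and $e$ may be discarded. Corollary \ref{cor:boundary} applies to the remaining forms.
\end{proof}

\begin{corollary}[Additive bases]\label{cor:bases}
 Suppose the family $(v_e)$ in $\ZZ^n$ is the union, with multiplicities, of $k$ bases of $\QQ^n$. If the sets $A_e\subseteq G$ are closed and $\mu(A_e)\ge1/k$, then $\sum A_ev_e=G^n$. For $n\ge1$, the number $1/k$ cannot be decreased.
\end{corollary}
\begin{proof}
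 Each basis has at least $n-\dim W$ members outside a subspace $W$, so Theorem \ref{thm:sumset} applies. For sharpness, take $k$ copies of the standard basis and $A_e=\chi^{-1}([0,a])$, where $\chi\colon G\to\TT$ is a non-trivial character and $a<1/k$. Every coordinate of a point of the sumset then lies in $\chi^{-1}([0,ka])\ne G$.
\end{proof}

\begin{corollary}[Matrix choosability]\label{cor:choosability}
 Let $M$ be a non-singular $n\times n$ integer matrix, and let $\alpha,\beta\in(0,1)$ satisfy $\alpha+\beta\ge1$. Let $X_i,Y_j\subseteq G$ be Borel sets with $\mu(X_i)\ge\alpha$ and $\mu(Y_j)\ge\beta$. Then
 \[
  \mu\{x\in X_1\times\dots\times X_n\mid Mx\in Y_1\times\dots\times Y_n\}\ge(\alpha+\beta-1)^n.
 \]
 If the $X_i$ and $Y_j$ are closed, this set is non-empty even when $\alpha+\beta=1$.
\end{corollary}
\begin{proof}
 Consider the system consisting of the $n$ coordinates and the $n$ rows of $M$, and forbid the complements of the given sets. A subset $F$ contains at most $r(F)$ forms of each kind, so its forbidden sets have total measure at most $(2-\alpha-\beta)\,r(F)$. Apply Corollary \ref{cor:rank} if $\alpha+\beta>1$, and Corollary \ref{cor:boundary} for the last assertion.
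\end{proof}

\begin{remark}
 The identity matrix is the worst case in Corollary \ref{cor:choosability}. For $M=I$, the sets $X_i=\chi^{-1}([0,\alpha])$ and $Y_i=\chi^{-1}([1-\beta,1])$ give equality. If $\alpha+\beta<1$, one can choose $X_1$ and $Y_1$ to be disjoint closed sets.
\end{remark}

\subsection{Flows}

The condition of Theorem \ref{thm:sumset} is also necessary for the conservation equations of every graph. Let $\Gamma=(V,E)$ be a finite connected loopless graph, in which each edge $e$ is oriented from $e^-$ to $e^+$. The \emph{boundary} of $f\in G^E$ is the element of $G^V$ given by $\partial f(v)=\sum_{e^-=v}f_e-\sum_{e^+=v}f_e$.

\begin{theorem}\label{thm:flows}
 For $a\in[0,1]^E$, the following are equivalent.
 \begin{enumerate}
  \item For all non-empty closed sets $A_e\subseteq G$ with $\mu(A_e)\ge a_e$, and all $b\in G^V$ with $\sum_vb_v=0$, there is $f\in\prod A_e$ with $\partial f=b$.
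  \item For every partition of $V$ into $k$ non-empty parts, the sum of $a_e$ over the edges joining different parts is at least $k-1$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 Assume (2). The incidence vectors $v_e$ lie in the lattice of vectors in $\ZZ^V$ with sum zero, which we identify with $\ZZ^n$, $n=|V|-1$, by deleting a coordinate. Given a subspace $W$, partition $V$ into the $k$ components of the spanning subgraph whose edges are those with $v_e\in W$. Then $\dim W\ge|V|-k$, and any edge joining different parts has $v_e\notin W$. So Theorem \ref{thm:sumset} applies and gives (1).

 For the converse we adapt the counting argument in \cite[\S7]{jafari}. Suppose that for the partition $V_1,\dots,V_k$, the sum in (2) is $\sigma<k-1$. Let $\chi$ be a non-trivial character, and put $A_e=\chi^{-1}([0,a_e])$. Let $m_i$ be the sum of $a_e$ over the edges entering $V_i$, so that $\sum m_i=\sigma$. Put $c=(\sigma+1)/k\in(0,1)$. Since $\sum_i(c-m_i)=1$ and $\chi$ is surjective, there is $b\in G^V$ with sum zero such that
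 \[
  \chi\Bigl(\sum_{v\in V_i}b_v\Bigr)\equiv c-m_i\pmod 1\qquad\text{for all }i.
 \]
 Suppose $f\in\prod A_e$ has boundary $b$. Lift each $\chi(f_e)$ to a real number in $[0,a_e]$, and let $n_i$ be the resulting net flow out of $V_i$. Then $n_i+m_i$ is non-negative and congruent to $c$ modulo $1$, so it is at least $c$. Since $\sum n_i=0$, summing over $i$ gives $\sigma\ge\sigma+1$. This is absurd, so (1) fails.
\end{proof}

\section{Non-abelian Groups}\label{sec:nonabelian}

In this section $G$ is any compact connected group, written multiplicatively. Let $\Gamma=(V,E)$ be a finite loopless oriented graph. Its \emph{system} consists of the vectors $\ell_e\in\ZZ^V$ defined by $\ell_e\tp a=a_{e^+}-a_{e^-}$, so that $r(F)$ is the number of edges in a maximal forest in $F$. For $x\in G^V$, put $y_e(x)=x_{e^-}^{-1}x_{e^+}$.

The proof of Proposition \ref{prop:torus} does not carry over, since a circle in a non-abelian Lie group is far from equidistributed. Instead, we average second derivatives over all one-parameter subgroups. This gives existence of a solution, but not the determinantal count.

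\begin{theorem}\label{thm:nonabelian}
 Let $B_e\subsetneq G$ be open sets with $\sum_{e\in F}\mu(B_e)\le r(F)$ for all $F\subseteq E$. Then there is $x\in G^V$ with $y_e(x)\notin B_e$ for every edge $e$. The same holds for Borel sets if the inequalities are strict for all non-empty $F$.
\end{theorem}

\begin{lemma}[``Some point has at most the average load'']\label{lem:laplacian}
 Suppose $G$ is a Lie group. Let $g_e\colon G\to\RR$ be smooth functions with means $t_e$, and let $A\in\GL(\RR^V)$. Then there is $x\in G^V$ such that the vector $s$ with entries $g_e(y_e(x))$ satisfies $M_A(s)\le M_A(t)$.
\end{lemma}
\begin{proof}
 Fix a bi-invariant Riemannian metric on $G$. For any orthonormal basis $(\xi_i)$ of the Lie algebra, its Laplacian is given by
 \[
  \Delta h(y)=\sum_i\frac{d^2}{d\tau^2}\Big|_{\tau=0}h\bigl(y\exp(\tau\xi_i)\bigr).
 \]
 Since $G$ is compact and connected and $t_e-g_e$ has mean zero, there is a smooth function $h_e$ with $\Delta h_e=t_e-g_e$. Let $x$ be a point at which
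 \[
  \Phi(x)=\sum_{e\in E}w_e\,h_e(y_e(x))
 \]
 attains its minimum.

 Fix $a\in\RR^V$ and an index $i$, and consider the curve $x_v(\tau)=\exp(\tau a_v\xi_i)x_v$. Elements of a one-parameter subgroup commute, so
 \[
  y_e(x(\tau))=y_e(x)\exp\bigl(\tau(\ell_e\tp a)\Ad(x_{e^+}^{-1})\xi_i\bigr).
 \]
 The second derivative of $\Phi$ along this curve at $\tau=0$ is non-negative. For each $e$, the vectors $\Ad(x_{e^+}^{-1})\xi_i$ form an orthonormal basis. Summing over $i$ therefore gives
 \[
  0\le\sum_ew_e(\ell_e\tp a)^2\,\Delta h_e(y_e(x))=\sum_ew_e(\ell_e\tp a)^2(t_e-s_e).
 \]
 Since $a$ was arbitrary, $M_A(t-s)$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonabelian}]
 By outer regularity, the assertion about Borel sets follows from the assertion about open sets. Suppose the latter fails. By Lemma \ref{lem:shrink}, there are compact sets $C_e$ satisfying the strict inequalities such that every $x\in G^V$ has $y_e(x)\in C_e$ for some $e$.

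 Let $\eta>0$. Choose continuous functions $\phi_e\ge0$ which equal $1$ on $C_e$ and have mean less than $\mu(C_e)+\eta$. By the Peter--Weyl theorem, there are real linear combinations $g_e$ of matrix coefficients with $\phi_e<g_e<\phi_e+\eta$. If $\eta$ is small, their means satisfy $t(F)<r(F)$ for all non-empty $F$. By Proposition \ref{prop:position}, there is $A$ with $M_A(t)<I$.

 The $g_e$ are pulled back from smooth functions on a Lie quotient of $G$, which is connected. Apply Lemma \ref{lem:laplacian} to this quotient, and lift the resulting point to $x\in G^V$. The numbers $s_e=g_e(y_e(x))$ are non-negative and satisfy $M_A(s)<I$. Hence
 \[
  s_e\le u_e\tp M_A(s)u_e<1\qquad\text{for every }e.
 \]
 Since $g_e>1$ on $C_e$, no $y_e(x)$ lies in $C_e$. This is a contradiction.
\end{proof}

\begin{example}[Kemperman's inequality]
 Let $X,Y\subseteq G$ be non-empty compact sets, and suppose $\mu(XY)<\min(1,\mu(X)+\mu(Y))$. Choose an open set $B\supseteq XY$ whose measure satisfies the same inequality. Theorem \ref{thm:nonabelian}, applied to a triangle, gives points with $x_1^{-1}x_2\in X$, $x_2^{-1}x_3\in Y$, and $x_1^{-1}x_3\notin B$, which is impossible. So the case of a triangle is the inequality of \cite{kemperman} for compact groups.
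\end{example}

\begin{example}[Packing by translations]
 Let $S_1,\dots,S_n\subseteq G$ be compact sets, and suppose that for every $U\subseteq\{1,\dots,n\}$ with $|U|\ge2$,
 \[
  \sum_{i<j\text{ in }U}\mu(S_iS_j^{-1})<|U|-1.
 \]
 Then there are pairwise disjoint translates $x_1S_1,\dots,x_nS_n$. Indeed, $x_iS_i$ meets $x_jS_j$ if and only if $x_i^{-1}x_j\in S_iS_j^{-1}$. For arcs on the circle, the hypothesis says that the total length is less than $1$, so it is sharp.
\end{example}

\appendix
\section{Choosing the Inner Product}\label{sec:position}

This appendix relates the rank function of a system to its load matrices. The result is a variant of the theorems of Barthe \cite{barthe} and Forster \cite{forster} on radial isotropic position, and the proof is the usual variational one. We include it because we need an inequality rather than an equality.

\begin{proposition}\label{prop:position}
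 Let $(\ell_e)_{e\in E}$ be a system in $d$ variables. Suppose $t\in\RR_{\ge0}^E$ satisfies $t(F)<r(F)$ for all non-empty $F\subseteq E$. Then $M_A(t)<I$ for some $A\in\GL_d(\RR)$.
\end{proposition}
\begin{proof}
 We may discard the indices with $t_e=0$ and assume that some index remains. For $y\in\RR^E$, put
 \[
  Q(y)=I+\sum_{e\in E}\exp(y_e)\,\ell_e\ell_e\tp,\qquad
  \phi(y)=\log\det Q(y)-\sum_{e\in E}t_ey_e.
 \]
 We first show that $\phi$ attains its minimum. By the Cauchy--Binet formula,
 \[
  \det Q(y)=\sum_Jc_J\exp(y(J)),
 \]
 where $J$ runs over the subsets indexing linearly independent families, $c_J>0$ is the corresponding Gram determinant, and $c_\varnothing=1$. Let $c$ be the least of the $c_J$. Choose $\eta>0$ such that $t_e\ge\eta$ for all $e$ and $r(F)-t(F)\ge\eta$ for all non-empty $F$.

 Given $y$, let $F_\tau=\{e\mid y_e>\tau\}$. Go through the indices with $y_e>0$ in decreasing order of $y_e$, keeping each one whose vector is independent of those already kept. The resulting set $J$ satisfies $|J\cap F_\tau|=r(F_\tau)$ for all $\tau\ge0$. Therefore
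 \begin{align*}
  \phi(y)&\ge\log c+y(J)-\sum_et_ey_e\\
  &=\log c+\int_0^\infty\bigl(r(F_\tau)-t(F_\tau)\bigr)\,d\tau+\sum_{y_e<0}t_e|y_e|
  \ \ge\ \log c+\eta\max_e|y_e|.
 \end{align*}
 So $\phi$ attains its minimum at some point $y$.

 Put $Q=Q(y)$ and $A=Q^{-1/2}$. The vanishing of $\partial\phi/\partial y_e$ says that $\exp(y_e)\,\ell_e\tp Q^{-1}\ell_e=t_e$, that is, $t_ew_e=\exp(y_e)$. Hence
 \[
  M_A(t)=A(Q-I)A=I-Q^{-1}<I.\qedhere
 \]
\end{proof}

\end{document}
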